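# Hodge–Newton types and $p$-ranks on Kottwitz–Rapoport strata of arbitrary parahoric level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartwig proved that the $p$-rank is constant on the Kottwitz–Rapoport (KR) strata of a Shimura variety of PEL type with Iwahori level structure. For every connected reductive group and every parahoric level, we determine all isogeny invariants that are constant on KR strata. We find all values of the $p$-rank on a given KR stratum, together with the dimension of the locus where each value is taken. At Iwahori level we deduce a uniform formula for the dimension of every $p$-rank stratum, and we evaluate it in the symplectic and unitary cases. For $\mathrm{GU}(r,s)$ at a split prime we obtain a closed formula at every level. Over general totally real fields the same problem turns out to be NP-hard.

## 1. Introduction

Fix a prime $p$, a connected reductive group $G$ over $\mathbb Q_p$ and a geometric conjugacy class $\mu$ of cocharacters of $G$. Let $L$ be the completed maximal unramified extension of $\mathbb Q_p$, with Frobenius $\sigma$. Fix also a parahoric subgroup $\mathcal K\subset G(L)$, given by a $\sigma$-stable set $K$ of simple reflections in the Iwahori–Weyl group $\widetilde W$. Iwahori level is the case $K=\emptyset$.

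When these data come from a Shimura variety of PEL or Hodge type, let $\mathcal A$ be the geometric special fiber of its integral model, see Section 2.1. The Frobenius at a point of $\mathcal A$ is an element $b\in G(L)$, well defined up to $\sigma$-conjugation by $\mathcal K$. Its class in the finite set $B(G,\mu)$ determines the $p$-rank. Its $\mathcal K$-double coset defines the *KR stratification*
$$\mathcal A=\coprod_X\mathcal A_X,$$
indexed by the $W_K$-double cosets $X\subset\widetilde W$ that meet the admissible set.

In the Siegel case with Iwahori level, Ngô and Genestier [NG] showed that the $p$-rank is constant on KR strata. Görtz and Yu [GY] and Hamacher [Ham] used this to compute the dimensions of the $p$-rank strata. Hartwig [Har] extended the constancy to PEL data with a complete lattice chain. He gave explicit formulas in the symplectic and unitary cases, and computed the dimension of the $p$-rank $0$ locus for $\mathrm{GU}(r,s)$ at a split prime. Later He and Nie [HN] described the $\mu$-ordinary locus at every level. The Hodge–Newton decomposition of Görtz, He and Nie [GHN] shows that, at Iwahori level, the places where the Newton and Hodge polygons touch are constant on KR strata; compare [SV, §5.2].

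Here we remove the hypothesis on the level and find the exact extent of such constancy statements. Let $V$ be the vector space underlying the standard apartment, $W$ the finite Weyl group, and $\mu^\diamond$ the Galois average of $\mu$. The Newton points $\nu_b$ of the classes in $B(G,\mu)$ lie in the polytope $P=\operatorname{Conv}(W\mu^\diamond)$. The *Hodge–Newton type* $\mathrm{HN}(\xi)$ of $\xi\in P$ is the $W$-orbit of the smallest face of $P$ containing $\xi$. Put $\mathrm{HN}(b)=\mathrm{HN}(\nu_b)$.

In the Hodge type case, let $\mathrm{rk}_p(\xi)$ be the number of weights of the symplectic representation that vanish at $\xi$, counted with multiplicity. It depends only on $\mathrm{HN}(\xi)$, and $\mathrm{rk}_p(\nu_b)$ is the $p$-rank.

For a $\sigma$-stable subset $J\subset K$, let $\mathrm{pr}_J$ be the projection of $V$ onto the vectors fixed by $\sigma$ and $W_J$. Put $\delta_X=x_0v_K-v_K$, where $x_0$ is the shortest element of $X$ and $v_K$ is the $\sigma$-fixed point in the facet of $\mathcal K$ chosen in Section 2.4.

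**Theorem 1.1.** *The Hodge–Newton types occurring on $\mathcal A_X$ are exactly the $\mathrm{HN}(\mathrm{pr}_J\delta_X)$, where $J$ runs through the $\sigma$-stable subsets of $K$. In particular, the $p$-ranks occurring on $\mathcal A_X$ are the numbers $\mathrm{rk}_p(\mathrm{pr}_J\delta_X)$.*

*The locus where the type, or the $p$-rank, takes a given value has codimension $\min|J/\sigma|$ in $\mathcal A_X$. The minimum is over all $J$ yielding that value.*

For $K=\emptyset$ this is the known constancy, with a uniform explicit formula. We reprove that case because we need it in this form.

Write $G^{\mathrm{ad}}=\prod G_i$ as a product of $\mathbb Q_p$-simple groups. Accordingly $K=\coprod K_i$, the polytope $P$ is a translate of a product $\prod P_i$, and $\mathrm{HN}=(\mathrm{HN}_i)_i$.

**Theorem 1.2.** *A function on $B(G,\mu)$ is constant on every admissible double coset $\mathcal KX\mathcal K$ if and only if it factors through $(\mathrm{HN}_i)_{i:\,K_i=\emptyset}$.*

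Thus at Iwahori level no isogeny invariant finer than the Hodge–Newton type is constant on KR strata. Moreover Hartwig's hypothesis is necessary. If $G^{\mathrm{ad}}$ is $\mathbb Q_p$-simple and the $p$-rank is not constant on $\mathcal A$, then it is constant on all KR strata only at Iwahori level.

For quasi-split $G$ and $K=\emptyset$, Theorem 1.2 can also be deduced from the work of He, Nie and Yu [HNY] on elements with finite Coxeter part. Our argument is different and applies to all $G$. We do not determine the full set of Newton points on a KR stratum.

### 1.1. Dimension of the $p$-rank strata

A *flat* is an intersection of $V^\sigma$ with any number of root hyperplanes. Flats correspond to semistandard Levi subgroups over $\mathbb Q_p$, and the codimension of a flat in $V^\sigma$ is the semisimple $\mathbb Q_p$-rank of its Levi subgroup. Let $\mathrm{pr}_U$ be the projection onto a flat $U$, and let $\Lambda$ be the $W$-orbit defined by $\mu$.

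**Theorem 1.3.** *Let $K=\emptyset$. The locus in $\mathcal A$ of Hodge–Newton type $\Theta$ has codimension*
$$\min\{\operatorname{codim}_{V^\sigma}U\mid U\text{ a flat},\ \lambda\in\Lambda,\ \mathrm{HN}(\mathrm{pr}_U\lambda)=\Theta\}.$$
*It is empty if there is no such pair $(U,\lambda)$. The same holds with $\mathrm{rk}_p$ in place of $\mathrm{HN}$.*

In Sections 3 through 7 we evaluate this for all $p$-rank strata in the four families of [Har], with arbitrary signature, ramification index and inertia degree. The dimension formulas for $p$-rank strata in [GY], [Ham] and [Har, §7] are special cases.

### 1.2. The split unitary case at parahoric level

**Theorem 1.4** (Theorems 7.2.1 and 7.3.1). *Consider $\mathrm{GU}(r,s)$ with $r,s\ge1$, for an imaginary quadratic field in which $p$ splits. Let the parahoric have block sizes $n_1,\dots,n_t$, and put*
$$m_K=|\{j\mid n_j\ge2\}|+\left\lfloor\tfrac12|\{j\mid n_j=1\}|\right\rfloor .$$
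*Then the $p$-rank $0$ locus has dimension $rs-r-s+\min(r,s,m_K)$.*

*For split unitary data over arbitrary totally real fields, computing this dimension is NP-hard.*

### Notation

We write $\bar g$ for the linear part of an affine map $g$, but keep the letter $\sigma$ for the linear part of $\sigma$. For a finite group $\Gamma$ acting linearly on $V$, let $\mathrm{pr}_\Gamma$ be the average over $\Gamma$. Standard properties of the Bruhat order can be found in [BB].

## 2. The general case

### 2.1. The setup

Choose a maximal $L$-split torus $S$ that is defined over $\mathbb Q_p$ and contains a maximal $\mathbb Q_p$-split torus. Its apartment $\mathfrak A$ is an affine space under $V=X_*(S)_{\mathbb R}$. We give $V$ an inner product invariant under $W$ and $\sigma$.

Fix a $\sigma$-stable alcove $\mathfrak a$, with Iwahori subgroup $I$, and a $\sigma$-fixed point $v\in\mathfrak a$. For a simple reflection $s$, let $H_s$ be its wall and $\alpha_s$ the unit normal pointing towards $\mathfrak a$. For $\chi\in V$, let $W(\chi)$ be the subgroup of the affine Weyl group $W_a$ generated by the reflections in the walls parallel to $\chi$. It preserves the function $q\mapsto\langle\chi,q-v\rangle$.

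The admissible set is
$$\mathrm{Adm}=\{x\in\widetilde W\mid x\le t^\lambda\text{ for some }\lambda\in\Lambda\}.$$
We also write $\lambda$ for its image in $V$, and normalize signs so that $t^\lambda$ acts as translation by $\lambda$. All $t^\lambda$ have the same length. The *colength* of $x\in\mathrm{Adm}$ is $\ell(t^\lambda)-\ell(x)$.

For $x\in\widetilde W$, choose a lift $\dot x\in G(L)$ and put
$$\nu_x=\mathrm{pr}_{\langle\bar x\sigma\rangle}(x\sigma q-q).$$
This is independent of $q\in\mathfrak A$, and $(x\sigma)^m$ is the translation by $m\nu_x$ for sufficiently divisible $m$. The Newton point of $\dot x$ is $W$-conjugate to $\nu_x$. Let $\Sigma\subset V^*$ be the reduced root system of $W_a$. The element $x$ is *$\sigma$-straight* if $\ell(x)=\sum_{a\in\Sigma,\ a(\nu_x)>0}a(\nu_x)$.

Let ${}^K\widetilde W$ be the set of elements $y$ that are shortest in $W_Ky$. We use the following results; see also [He2] for an account for general $G$.

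- **(A)** Every $b\in IxI$ is $\sigma$-conjugate to $\dot y$ for some $\sigma$-straight $y\le x$ [He1, Theorem 2.1 and Corollary 2.8].
- **(B)** $B(G,\mu)$ is the set of classes meeting $I\,\mathrm{Adm}\,I$ [He1, Theorem A]. Such a class is determined by its Newton point [Ko, 4.13].
- **(C)** $G(L)$ is the disjoint union of the sets $\mathcal K\cdot_\sigma IyI$ for $y\in{}^K\widetilde W$, where $\cdot_\sigma$ denotes $\sigma$-conjugation. If a double coset $X$ meets $\mathrm{Adm}$, then $X\cap{}^K\widetilde W\subset\mathrm{Adm}$ [HR, Theorems 6.1 and 6.10].

We need only one geometric property of $\mathcal A$.

- **($*$)** The preimages in $\mathcal A$ of the sets $\mathcal K\cdot_\sigma IyI$, for $y\in\mathrm{Adm}\cap{}^K\widetilde W$, cover $\mathcal A$. They are non-empty and locally closed of dimension $\ell(y)$.

These preimages are the EKOR strata. Property ($*$) holds for the Kisin–Pappas models of Hodge type by [SYZ, Theorem C]. The hypotheses there are that $p>2$, that $G$ is tamely ramified, that $p\nmid|\pi_1(G^{\mathrm{der}})|$, and that the stabilizer group scheme is connected.

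All our proofs are group-theoretic. For arbitrary $(G,\mu)$, read $\mathcal KX\mathcal K$ for $\mathcal A_X$ and assign dimension $\ell(y)$ to $\mathcal K\cdot_\sigma IyI$. The results then hold without restriction, and they apply to every model satisfying ($*$). Non-admissible strata of non-flat models are not considered.

In the Hodge type case we normalize $\mu$ to have weights $0$ and $1$ on the symplectic representation. Each weight $\varepsilon$ of $S$ on this representation is then non-negative on $P$, and the slopes of $b$ are the numbers $\varepsilon(\nu_b)$. Such a weight vanishes at $\xi\in P$ if and only if it vanishes on the smallest face containing $\xi$. Hence $\mathrm{rk}_p$ factors through $\mathrm{HN}$, and it suffices to prove Theorems 1.1 and 1.3 for $\mathrm{HN}$.

### 2.2. Normal cones

Let $Q=\operatorname{Conv}(\Lambda)$. Comparing support functions shows that $P$ is the Minkowski average of the polytopes $\sigma^iQ$.

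For $\xi\in Q$, let $C(\xi)$ be the cone of those $\chi\in V$ for which $\langle\chi,\cdot\rangle$ attains its maximum on $Q$ at $\xi$. For $\xi\in P$, define $C^\diamond(\xi)$ in the same way using $P$. Two points of $P$ have the same type if and only if their cones $C^\diamond$ are $W$-conjugate.

**Lemma 2.2.1.** *Let $\xi\in Q$.*

1. *If $\chi\in C(\xi)$ and $\beta$ is normal to a wall, then $\langle\beta,\xi\rangle\langle\beta,\chi\rangle\ge0$.*
2. *Let $\Gamma\subset W\rtimes\langle\sigma\rangle$ be a subgroup surjecting onto $\langle\sigma\rangle$. Then $\mathrm{pr}_\Gamma\xi\in P$, and $C^\diamond(\mathrm{pr}_\Gamma\xi)=\bigcap_{g\in\Gamma}gC(\xi)$ is the largest $\Gamma$-stable subset of $C(\xi)$.*

*Proof.* The reflection of $\xi$ in $\beta^\perp$ lies in $Q$, which gives (1). For (2), note that $P$ is the Minkowski average of the $gQ$ for $g\in\Gamma$. A linear form is maximal at the average of the points $g\xi$ exactly when it is maximal on each $gQ$ at $g\xi$. ∎

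Put $\delta(x)=xv-v$. The segment argument in the next proof is the one by which Kottwitz and Rapoport [KR] showed that admissible elements are permissible. The cone $C(x)$ is closely related to the face map of Pappas and Rapoport, studied in [Yu].

**Lemma 2.2.2.** *Let $x\in\mathrm{Adm}$.*

1. *We have $xq-q\in Q$ for all $q\in\bar{\mathfrak a}$. The cone $C(x):=C(\delta(x))$ is fixed pointwise by $\bar x$ and is contained in $C(xq-q)$.*
2. *Let $r$ be the reflection in a wall with normal $\beta$. If $y\in\{rx,xr\}$ and $y<x$, then*
$$C(y)=C(x)\cap\bar rC(x)=C(x)\cap\beta^\perp .$$

*Proof.* Suppose that $y=rx<x$ and $q\in\mathfrak a$. Then $q$ and $yq$ lie on the same side of the wall, at distances $a,a'>0$. Take $\beta$ to be the unit normal pointing to this side. Then
$$xq-q=(yq-q)-2a'\beta,\qquad \bar r(xq-q)=(yq-q)+2a\beta .$$
So $yq-q$ lies in the open segment between $xq-q$ and its reflection. Descending induction from the elements $t^\lambda$ gives the first claim of (1).

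For $\chi\in C(x)$, the affine function $q\mapsto\langle\chi,xq-q\rangle$ on $\bar{\mathfrak a}$ is maximal at the interior point $v$. Hence it is constant, which proves the rest of (1).

The segment also shows that $C(y)=C(x)\cap\bar rC(x)$. Since $\langle\beta,\delta(x)\rangle<0$, Lemma 2.2.1(1) gives $\langle\beta,\cdot\rangle\le0$ on $C(x)$. So this intersection equals $C(x)\cap\beta^\perp$.

Finally $xr=(xrx^{-1})x$, and by (1) the vectors $\bar x\beta$ and $\beta$ define the same linear form on $C(x)$. This form does not change sign on $C(x)$, so (2) also holds for $y=xr$. ∎

For $x\in\mathrm{Adm}$ define
$$\delta^\diamond(x)=\mathrm{pr}_{\langle\sigma\rangle}\delta(x),\qquad C^\diamond(x)=C^\diamond(\delta^\diamond(x)),\qquad \mathrm{HN}(x)=\mathrm{HN}(\delta^\diamond(x)).$$
Thus $C^\diamond(x)$ is the largest $\sigma$-stable subset of $C(x)$. Since $\bar x$ fixes $C(x)$ pointwise, a subset of $C(x)$ is $\sigma$-stable if and only if it is $\bar x\sigma$-stable. Therefore
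$$C^\diamond(\nu_x)=C^\diamond(x).\tag{2.2.3}$$

**Lemma 2.2.4.** *Let $x=y_0>y_1>\dots>y_k=y$ in $\mathrm{Adm}$, where $y_j=y_{j-1}r_j$ for reflections $r_j$. Let $\Gamma=\langle\sigma,\bar r_1,\dots,\bar r_k\rangle$. Then $C^\diamond(y)=C^\diamond(\mathrm{pr}_\Gamma\delta(x))$.*

*Proof.* By Lemma 2.2.2(2), the $\sigma$-stable set $C^\diamond(y)$ lies in $C(x)$ and is fixed pointwise by each $\bar r_j$. So it is $\Gamma$-stable. Conversely, the same lemma shows that a $\Gamma$-stable subset of $C(x)$ lies successively in $C(y_1),\dots,C(y_k)$. Being $\sigma$-stable, it lies in $C^\diamond(y)$. Now apply Lemma 2.2.1(2). ∎

### 2.3. The type on an Iwahori double coset

**Proposition 2.3.1** (cf. [GHN]). *If $x\in\mathrm{Adm}$ and $b\in IxI$, then $\mathrm{HN}(b)=\mathrm{HN}(x)$.*

*Proof.* By (A) we can write $b=g\dot y\sigma(g)^{-1}$ with $y\le x$. Lemma 2.2.2 and (2.2.3) give $C^\diamond(\nu_y)\subset C^\diamond(x)$. It suffices to find $w\in W$ with $C^\diamond(x)\subset wC^\diamond(\nu_y)$. Since $w$ has finite order, both inclusions are then equalities.

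Put $x_m=x\sigma(x)\cdots\sigma^{m-1}(x)$, and define $y_m$ likewise. Define $z_m\in\widetilde W$ by
$$b\sigma(b)\cdots\sigma^{m-1}(b)\in Iz_mI.$$
If $g\in IuI$, then $z_m=u'y_mu''$ with $u'\le u$ and $u''\le\sigma^m(u)^{-1}$. Hence there is a $w\in W$ such that
$$\delta(z_m)=m\,w\nu_y+O(1)\quad\text{for infinitely many }m.$$

Let $\chi\in C^\diamond(x)$. By Lemma 2.2.2(1), every $\bar x_i$ fixes $\chi$. So the vector $x_{i+1}v-x_iv=\bar x_i\sigma^i\delta(x)$ maximizes $\langle\chi,\cdot\rangle$ on $\sigma^iQ$, and
$$\langle\chi,\delta(x_m)\rangle=m\langle\chi,\delta^\diamond(x)\rangle+O(1).$$
We claim that $z_m\in W(\chi)x_m$. Granting this, the last two formulas give $\langle\chi,w\nu_y\rangle=\langle\chi,\delta^\diamond(x)\rangle$. Hence $\chi\in C^\diamond(w\nu_y)$, as required.

To prove the claim, call the crossing of a wall *forward* if the normal $\beta$ pointing in the direction of the crossing satisfies $\langle\beta,\chi\rangle\ge0$. Concatenate minimal galleries from $x_i\mathfrak a$ to $x_{i+1}\mathfrak a$ for $0\le i<m$. All crossings are forward, by Lemma 2.2.1(1) applied to $\sigma^iQ$. Let $x_m=s_1\cdots s_l\tau$, with $\ell(\tau)=0$, be the corresponding word.

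By the multiplication rule for Iwahori double cosets, $z_m=u_l\tau$ for a sequence with $u_0=1$ and $u_k\in\{u_{k-1}s_k,u_{k-1}\}$. The second choice is possible only if $u_{k-1}s_k<u_{k-1}$. We show by induction that $u_k\in W(\chi)s_1\cdots s_k$, and that every wall separating $\mathfrak a$ from $u_k\mathfrak a$ is crossed forward on the way from $\mathfrak a$ to $u_k\mathfrak a$.

The step from $u_{k-1}\mathfrak a$ to $u_{k-1}s_k\mathfrak a$ is a $W(\chi)$-translate of a forward crossing, so it is forward. This settles the case $u_k=u_{k-1}s_k$. If $u_k=u_{k-1}$, the wall of this step separates $\mathfrak a$ from $u_{k-1}\mathfrak a$. Both directions of crossing it are then forward, so the wall is parallel to $\chi$. Its reflection lies in $W(\chi)$ and takes $u_{k-1}s_k$ to $u_k$. This completes the induction. ∎

### 2.4. A formula for the $p$-ranks on a KR stratum

Let $v_K$ be the $W_K$-average of $v$. It is a $\sigma$-fixed point of $\bar{\mathfrak a}$, and the walls through it are those of the reflections in $W_K$.

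Let $X$ be a double coset meeting $\mathrm{Adm}$, with shortest element $x_0$. Put $K_0=K\cap x_0^{-1}Kx_0$. Then $X\cap{}^K\widetilde W=x_0\cdot{}^{K_0}W_K$, and lengths add in this product. So this set has a unique longest element $x$. Each of its elements is reached from $x$ by right multiplications with elements of $K$, each lowering the length. By (C) all these elements are admissible.

We have $\delta_X=xv_K-v_K$. Put $\delta'=\bar x^{-1}\delta_X$.

**Lemma 2.4.1.**

1. *If $w\in W_K$, $s\in K$ and $\langle\bar w\alpha_s,\delta'\rangle>0$, then $xws<xw$.*
2. *For all $s\in K$ we have $\langle\alpha_s,\delta_X\rangle\ge0$ and $\langle\alpha_s,\delta'\rangle\ge0$.*
3. *$C(x)=C(\delta_X)=C(\delta')$.*

*Proof.* The wall $xwH_s$ passes through $xv_K$, and its normal $\bar x\bar w\alpha_s$ points towards $xw\mathfrak a$. This normal has inner product $-\langle\bar w\alpha_s,\delta'\rangle$ with $v_K-xv_K$. This gives (1).

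The first inequality in (2) holds because $H_s$ contains $v_K$ and does not separate $\mathfrak a$ from $x\mathfrak a$. If $\langle\alpha_s,\delta'\rangle<0$, the preceding computation shows that $xs>x$ and $v_K\notin xH_s$. Then $xs\in{}^K\widetilde W$, contrary to the choice of $x$.

For (3), we already know that $C(x)\subset C(\delta_X)$. Choose $\chi$ in the relative interior of $C(\delta_X)$ with $\langle\alpha_s,\chi\rangle\ge0$ for all $s\in K$. This is possible: the inequality is automatic when $\langle\alpha_s,\delta_X\rangle>0$, and the remaining $s$ generate a finite reflection group stabilizing $C(\delta_X)$.

Put $\chi'=\bar x^{-1}\chi$. We claim that $\langle\alpha_s,\chi'\rangle\ge0$ for $s\in K$. If $\langle\bar x\alpha_s,\delta_X\rangle>0$, this is Lemma 2.2.1(1). Otherwise $\langle\bar x\alpha_s,\delta_X\rangle=0$ by (2), so $xH_s$ contains $v_K$. As $x\in{}^K\widetilde W$, this wall does not separate $\mathfrak a$ from $x\mathfrak a$. Hence $\bar x\alpha_s$ is a non-negative combination of the $\alpha_{s'}$ with $s'\in K$, and the claim follows.

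The affine function $q\mapsto\langle\chi,xq-q\rangle$ on $\bar{\mathfrak a}$ has gradient $\chi'-\chi$ and is maximal at $v_K$. Therefore $\gamma=\chi-\chi'$ is a non-negative combination of the $\alpha_s$ with $s\in K$. Now
$$0=|\chi|^2-|\chi'|^2=2\langle\chi',\gamma\rangle+|\gamma|^2$$
forces $\gamma=0$. So the function is constant and $\chi\in C(x)$.

Both $C(x)$ and $C(\delta_X)$ belong to the normal fan of $Q$, and the first meets the relative interior of the second. Hence they are equal. Finally $C(\delta')=\bar x^{-1}C(x)=C(x)$. ∎

*Proof of Theorem 1.1.* By ($*$) and Proposition 2.3.1, the stratum $\mathcal A_X$ is a union of pieces indexed by $y\in X\cap{}^K\widetilde W$. The piece for $y$ has dimension $\ell(y)$ and constant type $\mathrm{HN}(y)$.

Write $y=xs_1\cdots s_k$ with $s_j\in K$ and $\ell(y)=\ell(x)-k$. Let $J$ be the union of the $\sigma$-orbits of the $s_j$. Then $|J/\sigma|\le k$, and Lemmas 2.2.4, 2.4.1(3) and 2.2.1(2) give
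$$\mathrm{HN}(y)=\mathrm{HN}(\mathrm{pr}_J\delta_X).\tag{2.4.2}$$

Conversely, let $J\subset K$ be $\sigma$-stable. We must find $y\in X\cap{}^K\widetilde W$ of type $\mathrm{HN}(\mathrm{pr}_J\delta_X)$ with $\ell(y)\ge\ell(x)-|J/\sigma|$.

Choose a maximal sequence $s_1,\dots,s_k$ of elements of $J$, lying in distinct $\sigma$-orbits, with the following property: each $s_j$ satisfies $\langle\alpha_{s_j},\delta'\rangle>0$ or fails to commute with an earlier term. The numbers $c_j=\langle\alpha_{s_j},\bar s_{j-1}\cdots\bar s_1\delta'\rangle$ satisfy
$$c_j=\langle\alpha_{s_j},\delta'\rangle-2\sum_{i<j}c_i\langle\alpha_{s_j},\alpha_{s_i}\rangle .$$
By induction all $c_j$ are positive. By Lemma 2.4.1(1), the element $y=xs_1\cdots s_k$ has length $\ell(x)-k$. Since it is an initial segment of $x$, it lies in ${}^K\widetilde W$. By (2.4.2) its type is $\mathrm{HN}(\mathrm{pr}_{J'}\delta_X)$, where $J'$ is the union of the orbits of the $s_j$.

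The set $J''=J\setminus J'$ is $\sigma$-stable. By maximality its elements fix $\delta'$ and commute with every $s_j$, hence with all of $J'$. So $W_{J''}$ stabilizes $C(\delta')=C(\delta_X)$, and $\langle\sigma,W_J\rangle=\langle\sigma,W_{J'}\rangle W_{J''}$. Lemma 2.2.1(2) now gives $C^\diamond(\mathrm{pr}_J\delta_X)=C^\diamond(\mathrm{pr}_{J'}\delta_X)$. ∎

### 2.5. The invariants that are constant on KR strata

Consider the equivalence relation on $B(G,\mu)$ generated by meeting a common admissible $\mathcal K$-double coset. We call equivalent classes *$K$-linked*, or simply *linked* if $K=\emptyset$. Linked classes are $K$-linked for every $K$.

**Lemma 2.5.1.** *Let $x\in\widetilde W$, and let $r\notin W(\nu_x)$ be a reflection with $rx>x$. Then $IrxI$ meets the class of $\dot x$, and $|\nu_{rx}|<|\nu_x|$.*

*Proof.* The alcoves $\mathfrak a$ and $x\mathfrak a$ lie in the same half-space bounded by the wall of $r$. By [Ti, 1.4] there are a root $a$ of $S$ and elements $u\in U_a(L)$ and $u',u''\in U_{-a}(L)$ such that $u'uu''$ lifts $r$, and such that $u',u''$ fix this half-space. Then $u',u''\in I\cap\dot xI\dot x^{-1}$, so $u\dot x\in IrxI$.

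We have $a(\nu_x)\ne0$. Let $R$ be the unipotent group generated by the root groups $U_{a'}(L)$ for which $a'(\nu_x)$ has the same sign as $a(\nu_x)$. The automorphism $\theta=\operatorname{Int}(\dot x)\circ\sigma$ preserves $R$. A power of $x\sigma$ is a translation by a positive multiple of $\nu_x$, so $\theta$ or $\theta^{-1}$ is contracting on $R$. Accordingly one of the products
$$h=u\,\theta(u)\,\theta^2(u)\cdots,\qquad h=\theta^{-1}(u)^{-1}\theta^{-2}(u)^{-1}\cdots$$
converges. It satisfies $h\theta(h)^{-1}=u$, that is, $u\dot x=h\dot x\sigma(h)^{-1}$.

For the second claim, take a line in $\mathfrak A$ on which $x\sigma$ acts as translation by $\nu_x$. Choose $q$ on it such that $q+\nu_x/2$ lies on the wall of $r$. Then
$$|\nu_{rx}|\le|rx\sigma q-q|=\tfrac12|\nu_x+\bar r\nu_x|<|\nu_x|.\qquad∎$$

**Lemma 2.5.2.** *Let $x\le t^\lambda$ be $\sigma$-straight, with $\lambda\in\Lambda$, and put $\nu=\nu_x$. Assume that every reflection $r$ with $x<rx\in\mathrm{Adm}$ lies in $W(\nu)$. Then $x\in W(\nu)t^\lambda$, $\sigma\nu=\nu$ and $\nu\in C^\diamond(\nu)$.*

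*Proof.* We first show that the Bruhat interval $[x,t^\lambda]$ lies in $W(\nu)x$. Let $y$ be a minimal counterexample. By assumption $\ell(y)\ge\ell(x)+2$. Bruhat intervals of length two have two middle elements, so $y$ covers two distinct elements $r_1y$ and $r_2y$ of $[x,t^\lambda]$. By minimality $r_1r_2\in W(\nu)$, whereas $r_1,r_2\notin W(\nu)$.

The function $\phi(q)=\langle\nu,q-v\rangle$ therefore satisfies $\phi\circ r_1=\phi\circ r_2\ne\phi$. But the zero set of $\phi-\phi\circ r_i$ is the wall of $r_i$. So $r_1=r_2$, a contradiction.

In particular $x\in W(\nu)t^\lambda$. Then both $\bar x$ and $\bar x\sigma$ fix $\nu$, so $\sigma\nu=\nu$.

Let $\psi$ be the sum of the roots $a\in\Sigma$ with $a(\nu)>0$. It is invariant under $\bar x\sigma$ and vanishes on the normals of the walls parallel to $\nu$. As $x$ is $\sigma$-straight,
$$\ell(x)=\psi(\nu)=\psi(\delta(x))=\psi(\lambda).$$

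Let $\ell'(y)$ be the number of walls parallel to $\nu$ that separate $\mathfrak a$ from $y\mathfrak a$. This is the gallery distance for the reflection group $W(\nu)$. Hence $\ell'(ry)>\ell'(y)$ whenever $r\in W(\nu)$ is a reflection with $ry>y$. Applying this along a maximal chain from $x$ to $t^\lambda$ gives $\ell'(t^\lambda)\ge\ell(t^\lambda)-\ell(x)$. Thus
$$\sum_{a(\nu)>0}|a(\lambda)|=\ell(t^\lambda)-\ell'(t^\lambda)\le\ell(x)=\sum_{a(\nu)>0}a(\lambda).$$

So $a(\lambda)\ge0$ whenever $a(\nu)>0$. Hence $\lambda$ and $\nu$ lie in a common closed Weyl chamber, and $\nu\in C(\lambda)$. Since $\langle\nu,\delta(x)\rangle=\langle\nu,\lambda\rangle$, we get $\nu\in C(x)$. As $\nu$ is $\sigma$-fixed, it lies in $C^\diamond(x)=C^\diamond(\nu)$. ∎

**Proposition 2.5.3.** *Two classes in $B(G,\mu)$ are linked if and only if they have the same type.*

*Proof.* Linked classes have the same type by Proposition 2.3.1. In a given linkage class choose $b$ with $|\nu_b|$ minimal. By (A) and (B), it is represented by a $\sigma$-straight $x\in\mathrm{Adm}$. Lemma 2.5.1 shows that $x$ satisfies the assumption of Lemma 2.5.2.

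Therefore $\langle\nu_x,\cdot\rangle$ is constant on the smallest face of $P$ containing $\nu_x$. So $\nu_x$ is the point of least norm on this face. By (B), the class $b$ is determined by its type. Hence each type contains only one linkage class. ∎

*Proof of Theorem 1.2.* Write $V=V^W\oplus\bigoplus V_i$ according to the factors $G_i$. If $K_i=\emptyset$, the $V_i$-component of $\mathrm{pr}_J\delta_X$ does not depend on $J$. By Theorem 1.1, $\mathrm{HN}_i$ is then constant on $\mathcal KX\mathcal K$.

For the converse, suppose that $K_i\ne\emptyset$ and that $\mathrm{HN}_i(b)$ is the orbit of a proper face of $P_i$. We will show that $b$ is $K$-linked to a class with a face of larger dimension in the $i$-th factor and with the same $\mathrm{HN}_j$ for $j\ne i$. Iterating this and applying Proposition 2.5.3 proves the theorem.

*Step 1: moving the Newton vector.* By the proof of Proposition 2.5.3, we may assume that $b=\dot x$, with $x,\lambda,\nu$ as in Lemma 2.5.2. The component $\nu_i\in V_i^\sigma$ is non-zero, because $0$ lies in the relative interior of $P_i$.

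Let $O\subset K_i$ be a $\sigma$-orbit. The $\alpha_s$ with $s\in O$ are linearly independent and permuted by $\sigma$. So they define one and the same non-zero linear form on $V_i^\sigma$. The group $W_a^\sigma$ acts on $V_i^\sigma$ through the relative Weyl group of $G_i$ [Ti, 1.10]. This action is non-trivial and irreducible, since $G_i$ is $\mathbb Q_p$-simple [BT]. Hence there is a $g\in W_a^\sigma$ such that $\nu'=\bar g\nu$ satisfies
$$\langle\alpha_s,\nu'\rangle<0\quad\text{for all }s\in O.$$

*Step 2: an admissible element with Newton vector $\nu'$.* Put $\lambda'=\bar g\lambda$. Starting from $t^{\lambda'}$, reflect repeatedly in walls parallel to $\nu'$ that separate the current alcove from $\mathfrak a$. We arrive at an element $y\in W(\nu')t^{\lambda'}$ with $y\le t^{\lambda'}$ for which there is no such wall.

Then $y\sigma$ stabilizes the chamber of $W(\nu')$ containing $\mathfrak a$. This chamber is bounded in the directions normal to its walls. So $\nu_y$ is fixed by the linear parts of $W(\nu')$, in particular by $\bar y$, and hence also by $\sigma$.

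Let $U$ be the space of vectors fixed by $\sigma$ and by the linear parts of $W(\nu')$. For every $z\in W(\nu')t^{\lambda'}$ and $\chi\in U$ we have
$$\langle\chi,\nu_z\rangle=\langle\chi,\delta(z)\rangle=\langle\chi,\lambda'\rangle.$$
Apply this to $z=y$ and to $z=gxg^{-1}$, whose Newton vector is $\nu'$. As $\nu_y$ and $\nu'$ both lie in $U$, they are equal. So $\dot y$ represents $b$, and $\nu'\in C^\diamond(\nu')=C^\diamond(y)$.

*Step 3: a descent in $O$.* Let $\xi=yv_O-v_O$. Since $\nu'\in C(y)\subset C(\xi)$, Lemma 2.2.1(1) gives $\langle\alpha_s,\xi\rangle\le0$ for $s\in O$.

Suppose that all these numbers vanish. Then $W_O$ fixes $yv_O$, whose stabilizer in $W_a$ is $yW_Oy^{-1}$. So $y$ normalizes $W_O$, and $\bar y\sigma$ preserves $V^{W_O}$. This space contains $\xi$, hence also $\nu'=\mathrm{pr}_{\langle\bar y\sigma\rangle}\xi$. That contradicts Step 1.

Thus $\langle\alpha_s,\xi\rangle<0$ for some $s\in O$, which implies $sy<y$. By Lemma 2.2.2 we have $C(sy)=C(y)\cap\alpha_s^\perp$. So $C^\diamond(sy)$ is contained in $C^\diamond(y)$, does not contain $\nu'$, and differs from $C^\diamond(y)$ only in the factor $V_i$. Since $y$ and $sy$ lie in the same $W_K$-double coset, the class of a lift of $sy$ is as required. ∎

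### 2.6. The dimension of the strata at Iwahori level

*Proof of Theorem 1.3.* Let $y\in\mathrm{Adm}$ have colength $k$. Apply Lemma 2.2.4 to a maximal chain from some $t^\lambda$ down to $y$. The fixed space $U$ of the resulting group $\Gamma$ is cut out of $V^\sigma$ by $k$ root hyperplanes. So $U$ is a flat of codimension at most $k$, and $\mathrm{HN}(y)=\mathrm{HN}(\mathrm{pr}_U\lambda)$.

Conversely, let $\lambda\in\Lambda$ and let $U$ be a flat of codimension $c$. Intersecting $\mathfrak A^\sigma$ with $c$ suitable walls gives an affine space $Z$ with direction $U$. Choose $q\in Z$ such that every wall through $q$ contains $Z$.

No wall contains $\mathfrak A^\sigma$, so $q$ lies in the closure of a $\sigma$-stable alcove $g^{-1}\mathfrak a$ with $g\in W_a$. Then $\sigma(g)=g$. The stabilizer of $gq$ in $W_a$ is $W_J$ for a $\sigma$-stable set $J$ of simple reflections. By the choice of $q$, the space $\bar gU$ is the fixed space of $\langle\sigma,W_J\rangle$. The $\alpha_s$ with $s\in J$ are linearly independent and permuted by $\sigma$, so $|J/\sigma|=c$.

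Choose $\lambda'\in W_J\bar g\lambda$ with $\langle\alpha_s,\lambda'\rangle\ge0$ for all $s\in J$. Then $\mathrm{pr}_J\lambda'=\bar g\,\mathrm{pr}_U\lambda$ and $t^{\lambda'}\in{}^J\widetilde W$. Apply Theorem 1.1 at level $J$ to $X=W_Jt^{\lambda'}W_J$. By (C), the longest element of $X\cap{}^J\widetilde W$ is $t^{\lambda'}$, so $\delta_X=\lambda'$. We obtain an admissible element of colength at most $c$ and of type $\mathrm{HN}(\mathrm{pr}_U\lambda)$. ∎

## 3. The symplectic case

From now on the PEL data are those of [Har, §§3–7]. In particular $G$ is quasi-split. The totally real base field $F_0$ has a single prime above $p$, with ramification index $e$ and inertia degree $f$. We use coordinates on the affine hyperplane of $V$ where the similitude character equals $1$. The level is Iwahori, except in Sections 7.2 and 7.3.

Consider a symplectic space of dimension $2n$ over $F_0$. Then $\Lambda$ is the set of $f\times n$ matrices with entries $\pm\frac12$, and $\sigma$ permutes the rows cyclically. A $\sigma$-fixed point of $P$ is a vector $\eta\in[-\frac12,\frac12]^n$. Its slopes are the numbers $\frac12\pm\eta_i$, each with multiplicity $ef$. The flats are cut out by equations $\eta_i=0$ and $\eta_i=\pm\eta_j$.

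Call $\eta_i$ *extreme* if $|\eta_i|=\frac12$. Let $E(\lambda)$ be the number of extreme coordinates of the $\sigma$-average of $\lambda$.

**Lemma 3.1.** *There is a flat $U$ such that $\mathrm{pr}_U\lambda$ has exactly $d$ extreme coordinates if and only if $0\le d\le E(\lambda)$. The least codimension of such a flat is $\lceil(E(\lambda)-d)/2\rceil$.*

*Proof.* Projecting a $\sigma$-fixed point replaces each coordinate by an average of signed coordinates, itself among them. So it creates no extreme coordinate. A flat of codimension $c$ affects at most $2c$ coordinates. Conversely, one equation $\eta_i=\pm\eta_j$ of suitable sign makes two given extreme coordinates zero, and $\eta_i=0$ does so for one. ∎

**Theorem 3.2.** *The $p$-ranks on $\mathcal A$ are the numbers $efd$ with $0\le d\le n$. The corresponding stratum has codimension $\lceil(n-d)/2\rceil$ if $f=1$, and codimension $0$ if $f\ge2$.*

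*Proof.* If $f=1$, then $E(\lambda)=n$ for all $\lambda$. If $f\ge2$, start from a matrix with equal rows. Changing signs in one row produces every value of $E$ between $0$ and $n$. Apply Lemma 3.1 and Theorem 1.3. ∎

For $F_0=\mathbb Q$ this is Hamacher's formula [Ham].

## 4. The unitary PEL datum

Let $F/F_0$ be a CM extension and consider a hermitian space of dimension $n$, split at $p$. Each embedding $\varphi\colon F\to\bar{\mathbb Q}_p$ has a signature $(r_\varphi,s_\varphi)$. Let $\mu_\varphi=(1^{(r_\varphi)},0^{(s_\varphi)})$ and
$$D=\min_\varphi\min(r_\varphi,s_\varphi).$$
For an orbit $\tau$ of the inertia group on these embeddings, let $\mu_\tau$ be the average of the $\mu_\varphi$ with $\varphi\in\tau$. It has $\min_{\varphi\in\tau}r_\varphi$ entries equal to $1$ and $\min_{\varphi\in\tau}s_\varphi$ entries equal to $0$. Its other entries lie strictly between $0$ and $1$.

Suppose that the prime of $F_0$ does not split in $F$. A $\sigma$-fixed point of $P$ is then a vector $\eta\in[-\frac12,\frac12]^{\lfloor n/2\rfloor}$. Its slopes are the $\frac12\pm\eta_i$, together with $\frac12$ if $n$ is odd, each with multiplicity $2ef$. The flats have the same description as in Section 3, so Lemma 3.1 applies.

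## 5. The ramified unitary case

**Theorem 5.1.** *Let the prime of $F_0$ ramify in $F$. The $p$-ranks on $\mathcal A$ are the numbers $2efd$ with $0\le d\le D$. The corresponding stratum has codimension $\lceil(D-d)/2\rceil$ if $f=1$, and codimension $0$ if $f\ge2$.*

*Proof.* There are $f$ orbits $\tau$, each stable under complex conjugation. An element of $\Lambda$ has one row for each $\tau$, namely a signed permutation of $(\mu_\tau(i)-\frac12)_{i\le n/2}$. The Frobenius permutes the rows cyclically. The least number of entries $\pm\frac12$ in a row is $D$.

So the maximum of $E$ is $D$, and $E$ is constant if $f=1$. If $f\ge2$, changing signs in one row gives all smaller values. Apply Lemma 3.1 and Theorem 1.3. ∎

## 6. The inert unitary case

**Theorem 6.1.** *Let the prime of $F_0$ be inert in $F$. The $p$-ranks on $\mathcal A$ are the numbers $2efd$ with $0\le d\le D$. The corresponding stratum has codimension $1$ if $f=1$, $n$ is even, $D-d$ is odd and $r_\varphi$ is constant on inertia orbits. Otherwise it has codimension $0$.*

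*Proof.* Choose $f$ consecutive orbits $\tau$ among the $2f$. The rows of $\lambda\in\Lambda$ are permutations of the corresponding $\mu_\tau$, and the $\sigma$-average of $\lambda$ is given by
$$\eta_i=\frac1{2f}\sum_\tau(\lambda_{\tau,i}-\lambda_{\tau,n+1-i}).$$
So $\eta_i$ is extreme exactly when the pair of entries in positions $i$ and $n+1-i$ is $(1,0)$ in every row, or $(0,1)$ in every row. The maximum of $E$ is $D$. If $f\ge2$, reversing an extreme pair in one row lowers $E$ by one.

Let $f=1$. Replacing two extreme pairs by $(1,1)$ and $(0,0)$ lowers $E$ by two. If $n$ is even and all entries are $0$ or $1$, then $E\equiv D\pmod 2$ for every $\lambda$.

In the remaining cases the value $D-1$ also occurs, provided that $D\ge1$. Indeed, by symmetry we may assume that there are exactly $D$ zeros. Put $D-1$ of them in extreme pairs. Put the last one in the middle position, or opposite an entry strictly between $0$ and $1$.

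Now apply Lemma 3.1 and Theorem 1.3. ∎

## 7. The split unitary case

### 7.1. The $p$-rank strata at Iwahori level

Let the prime of $F_0$ split in $F$. We consider only the embeddings $\varphi$ inducing a fixed prime of $F$. They form $f$ orbits $\tau$. The rows of $\lambda\in\Lambda$ are permutations of the $\mu_\tau$, and $\sigma$ permutes the rows cyclically.

A $\sigma$-fixed point of $P$ is a vector $\xi\in[0,1]^n$. Its slopes are the $\xi_i$ and the $1-\xi_i$, each with multiplicity $ef$. Let $\mathcal A^{(d_0,d_1)}$ be the locus where the Newton point has exactly $d_0$ coordinates equal to $0$ and $d_1$ coordinates equal to $1$. The stratum of $p$-rank $efd$ is the union of these loci over $d_0+d_1=d$. Put
$$m=n-d_0-d_1,\qquad A=\sum_\tau\Bigl(\max_{\varphi\in\tau}r_\varphi-d_1\Bigr),\qquad B=\sum_\tau\Bigl(\max_{\varphi\in\tau}s_\varphi-d_0\Bigr).$$

**Theorem 7.1.1.** *The locus $\mathcal A^{(d_0,d_1)}$ is non-empty if and only if $d_1\le\min r_\varphi$, $d_0\le\min s_\varphi$, and either $m=0$ or $A,B>0$. Its codimension is then $m-\min(m,A,B)$.*

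*Proof.* Flats correspond to partitions of the set of columns. The codimension is $n$ minus the number of parts, and the projection averages all entries in each part.

To obtain $(d_0,d_1)$ we must set aside $d_0$ columns of zeros and $d_1$ columns of ones. This requires $d_1\le\min r_\varphi$ and $d_0\le\min s_\varphi$, and we may take these columns as singleton parts. The remaining $f\times m$ matrix has $A$ entries different from $0$ and $B$ entries different from $1$. Each of its parts must contain an entry different from $0$ and an entry different from $1$. So it has at most $\min(m,A,B)$ parts. It remains to attain this bound when it is positive.

Permute the entries within the rows so as to minimize $z+u$, where $z$ and $u$ count the columns of zeros and the columns of ones. Suppose that $z>0$ and that some column has two non-zero entries. Exchanging one of them with the entry in the same row of a zero column would lower $z+u$. Hence $z=\max(0,m-A)$, and likewise $u=\max(0,m-B)$.

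Use each of the other $m-z-u$ columns as a part, and form $\min(z,u)$ further parts from a column of zeros and a column of ones. This gives $m-\max(z,u)=\min(m,A,B)$ parts. Add the unused columns to any of them. ∎

### 7.2. Arbitrary level over $\mathbb Q$

Let $F_0=\mathbb Q$, with signature $(r,s)$, and let $K$ be arbitrary. After a rotation, $K$ divides $\{1,\dots,n\}$ into intervals of sizes $n_1,\dots,n_t$, which we call *blocks*. Define $m_K$ as in Theorem 1.4.

**Theorem 7.2.1.** *Suppose that $r-d_1$ and $s-d_0$ are both positive or both zero. Then $\mathcal A^{(d_0,d_1)}$ has codimension*
$$m-\min(r-d_1,\ s-d_0,\ m_K).$$
*In all other cases it is empty.*

Extend each $q\in\mathbb R^n$ to a sequence with $q_{i+n}=q_i+1$, and take for $\mathfrak a$ the strictly increasing sequences. An element $y$ acts by $(yq)_i=q_{\pi(i)}$, where $\pi$ is a permutation of $\mathbb Z$ with $\pi(i+n)=\pi(i)+n$. We have $y\in{}^K\widetilde W$ exactly when $\pi$ increases on each block.

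For admissible $y$, Lemma 2.2.2 gives $i\le\pi(i)\le i+n$. By Proposition 2.3.1, the numbers $d_0$ and $d_1$ count the residues with $\pi(i)=i$ and with $\pi(i)=i+n$. We call these residues *fixed*.

An element covered by $y$ arises by exchanging, periodically, the values at positions $i<j$ with $\pi(i)>\pi(j)$. For such positions
$$i<j\le\pi(j)<\pi(i)\le i+n.$$
By [BB, §8.3], the exchange lowers the length by exactly one if and only if
$$\text{there is no }k\text{ with }i<k<j\text{ and }\pi(j)<\pi(k)<\pi(i).\tag{7.2.2}$$

A partition of $\mathbb Z/n$ is *non-crossing* if no two of its parts interlace in the cyclic order. Let $\Pi(y)$ be the finest non-crossing partition with $\pi$-stable parts. This partition comes from the theory of positroids [ARW].

**Lemma 7.2.3.** *The colength of $y\in\mathrm{Adm}$ is at least $n-|\Pi(y)|$.*

*Proof.* Translations have $n$ parts. So it suffices to show that an exchange satisfying (7.2.2) lowers $|\Pi|$ by at most one. Merging the parts of $i$ and $j$ gives a partition stable under the new permutation. We show that it is non-crossing.

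If it is not, the parts of $i$ and $j$ lie in different gaps of a third part $Z$. The representatives of $Z$ in $(i,i+n)$ then form two non-empty sets $Z_1\subset(i,j)$ and $Z_2\subset(\pi(j),\pi(i))$. Splitting $Z$ into $Z_1$ and $Z_2$ refines $\Pi(y)$ to a non-crossing partition, which therefore is not $\pi$-stable. So some $k\in Z_1$ has $\pi(k)\in Z_2+n\mathbb Z$. As $k\le\pi(k)\le k+n$, we get $\pi(k)\in Z_2$. This contradicts (7.2.2). ∎

*Proof of Theorem 7.2.1.* Let $y\in\mathrm{Adm}\cap{}^K\widetilde W$ have invariants $(d_0,d_1)$. The singletons of $\Pi(y)$ are the fixed residues. Let $N$ be the number of other parts.

On such a part $Z$, the sum of the numbers $(\pi(i)-i)/n$ is an integer strictly between $0$ and $|Z|$. These integers add up to $r-d_1$. Hence $N\le\min(r-d_1,s-d_0)$. Since $N\ge1$ when $m>0$, this also proves the assertion about emptiness.

On a block, $\pi(i)-i$ is weakly increasing, so the non-fixed positions form an interval. If $i$ and $i+1$ belong to it, then
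$$i<i+1\le\pi(i)<\pi(i+1)\le i+n .$$
So their $\pi$-orbits coincide or interlace, and $i$ and $i+1$ lie in the same part. Consequently each of the $N$ parts contains two singleton blocks, or is the only one of them to meet some larger block. Thus $N\le m_K$. By Lemma 7.2.3 the colength of $y$ is at least $m-N$, which gives the lower bound.

We now attain the bound. If $m=0$, take a translation in ${}^K\widetilde W$. Otherwise let $N=\min(r-d_1,s-d_0,m_K)\ge1$. Choose $N$ disjoint sets, each either a block of size at least two, or a pair of singleton blocks that are consecutive among the singleton blocks. Attach every other position to the set containing the nearest cyclically preceding chosen position. This gives a non-crossing partition into $N$ unions of blocks.

Since $m\ge2N$, we can remove $d_0$ positions from the beginnings of blocks and $d_1$ positions from their ends, leaving at least two positions in each part. On the removed positions put $\pi(i)=i$ and $\pi(i)=i+n$ respectively. For the remaining parts $Z$, choose integers $0<r_Z<|Z|$ with sum $r-d_1$.

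Apply Theorem 1.1 to $\mathrm{GL}_{|Z|}$ with signature $(r_Z,|Z|-r_Z)$, at hyperspecial level and with $J$ maximal. It gives a chain of at most $|Z|-1$ covers from a translation down to a permutation that increases on $\{1,\dots,|Z|\}$ and has no fixed residue. Transport these chains to the sets $Z+n\mathbb Z$, preserving the order, and perform them one after another.

Each step still satisfies (7.2.2). Indeed, a position $k$ violating it would lie outside $Z+n\mathbb Z$, and then $i<k<j<\pi(k)<i+n$ would be a crossing. So the resulting element is admissible of colength at most $m-N$. It increases on blocks and has invariants $(d_0,d_1)$. ∎

### 7.3. Arbitrary level over a totally real field

Theorem 1.1 expresses the dimension of every $p$-rank stratum, at every level, as a finite maximum over pairs $(X,J)$. One might hope for a general closed formula like Theorem 7.2.1. Unless $\mathrm P=\mathrm{NP}$, no such formula can be evaluated in time polynomial in $n$ and $f$.

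**Theorem 7.3.1.** *Let $e=1$, $f\ge2$ and $n=fr$, and let all signatures be $(r,n-r)$. Let $K$ have block sizes $n_1,\dots,n_t$. The $p$-rank $0$ locus has codimension $0$ if and only if the $n_j$ can be divided into $f$ groups, each of sum $r$. Deciding this is NP-hard, even if all integers are written in unary.*

*Proof.* The codimension is $0$ exactly when some $t^\lambda\in{}^K\widetilde W$ with $\lambda\in\Lambda$ has $p$-rank $0$. Such a $\lambda$ is an $f\times n$ matrix of zeros and ones. It has $r$ ones in each row, its rows are weakly increasing on blocks, and no column is constant.

There are $n$ ones in total, so the last condition says that each column contains exactly one of them. A row having a one in some block has a one in the last column of that block. So each block is filled with ones by a single row. Matrices of this kind correspond to divisions of the blocks into $f$ groups of total size $r$.

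This problem contains 3-PARTITION, which is NP-complete in the strong sense [GJ]. ∎
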